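# Exact critical angular velocity of interacting binary Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the angular velocity at which a binary Bose-Einstein condensate in a two-dimensional harmonic trap first acquires angular momentum. We work with the full Gross-Pitaevskii energy and assume no vortex ansatz. When the three interaction parameters are sufficiently close to one another, we prove that the critical angular velocity equals the spin-dipole frequency of the condensate at rest, at every overall interaction strength. The angular momentum then grows continuously from zero. At weak coupling the equality holds if $2g_{12}>\max(g_{11},g_{22})$ and fails if this inequality is reversed. For equal interactions in the Thomas-Fermi limit, the critical angular velocity is $2.774\,\hbar/mR^2$, without the usual logarithm. We also show that, for equal radii and nearly equal interactions, a centered vortex shared by both components is still locally unstable at the critical angular velocity.

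## I. Introduction

A superfluid in a rotating trap stays at rest until the angular velocity reaches a critical value $\Omega_c$. There are two standard ways to estimate this value [1]. One compares the energy of a centered vortex with that of the vortex-free state. The other, the Landau criterion, asks when a collective mode reaches zero energy in the rotating frame. Both give upper bounds, and for a single strongly repulsive condensate the first is much the smaller. Srinivasan, Wirthwein, and Haas [2] applied the first method to a binary condensate with a vortex shared by both components. They obtained a Thomas-Fermi expression for $\Omega_c$ which is logarithmic in the ratio of cloud radius to healing length, and which diverges at or before the miscibility boundary. They also found a metastability onset $\Omega_m=\Omega_c/2$.

Here we minimize over all states of the mixture. For nearly equal interactions the Landau bound turns out to be exact: no state, however far from the vortex-free one, becomes favorable before the out-of-phase dipole mode goes soft. This reduces $\Omega_c$ to the eigenvalue of a linear radial problem. We then evaluate that eigenvalue at weak and strong coupling and identify where the equality fails.

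Several earlier studies bear on this question. Aftalion, Mason, and Wei [3] derived $\Omega_c$ to logarithmic accuracy, allowing a vortex in only one component. Aftalion, Noris, and Sourdis [4] proved a lower bound of the same order. Both works take the Thomas-Fermi limit at fixed, strictly miscible coupling ratios. For exactly equal interactions, Seiringer [5] used convexity to bound $\Omega_c$ from below, and Kasamatsu, Tsubota, and Ueda [6] studied the first spin texture variationally and numerically. Exact results at weak coupling were found within the lowest Landau level [7, 8]. To our knowledge, $\Omega_c$ has not been determined exactly at finite, unequal couplings.

Section II sets up the model and the spectral properties of the vortex-free state. Section III states the main result and proves it in Subsections III A to III C. The remaining subsections treat the Thomas-Fermi limit, metastability, and the physical interpretation. Section IV gives a summary and the limitations of the analysis. Technical steps are collected in two appendices.

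## II. The Vortex-Free Mixture

Consider $N_1$ and $N_2$ atoms of equal mass, with $N=N_1+N_2$ and $\alpha_j=N_j/N$. We set $\hbar=m=\omega_\perp=1$, normalize each $\psi_j$ to one, and absorb $N$ into the couplings $g_{jk}\ge0$. The energy and angular momentum per atom are

$$
E=\sum_j\alpha_j\langle\psi_j,H_0\psi_j\rangle+\frac12\sum_{j,k}\alpha_j\alpha_kg_{jk}\int|\psi_j|^2|\psi_k|^2,\qquad L=\sum_j\alpha_j\langle\psi_j,L_z\psi_j\rangle, \tag{1}
$$

where $H_0=\frac12(-\nabla^2+r^2)$. We write $\|\cdot\|$ for the $L^2$ norm. Unless stated otherwise, $c$ and $C$ are positive constants depending only on the fractions $\alpha_j$.

Let $E_0$ be the minimum of $E$. The critical angular velocity is

$$
\Omega_c=\inf_{L>0}\frac{E-E_0}{L}, \tag{2}
$$

where the infimum runs over all states.

For $g_{12}^2\le g_{11}g_{22}$, convexity in the densities makes the ground state radial and unique up to phases. For the other couplings considered below, this will follow from the proof. A *dipole perturbation* of the ground state has the form $\delta\psi_j=u_j^+(r)e^{i\varphi}+u_j^-(r)e^{-i\varphi}$. With $Q$ the resulting second-order change of $E$ at fixed atom numbers, define

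$$
\omega_{\rm sd}=\inf_{\text{dipole},\ L>0}\frac{Q}{L}. \tag{3}
$$

The stationarity conditions of this quotient are the Bogoliubov equations, so $\omega_{\rm sd}$ is the lowest dipole frequency. It belongs to the *spin-dipole mode*, in which the components move against each other [9]. Circular motion of the center of mass has $Q=L$, and therefore

$$
\Omega_c\le\omega_{\rm sd}\le1. \tag{4}
$$

We separate total and relative densities by writing $n=\sum_j\alpha_j|\psi_j|^2$ and $S=\sqrt{\alpha_1\alpha_2}\,(|\psi_1|^2-|\psi_2|^2)$. The corresponding couplings are listed in Table I.

| Parameter | Definition |
|---|---|
| Density coupling $g$ | $\sum_{j,k}\alpha_j\alpha_kg_{jk}$ |
| Spin coupling $g_s$ | $\alpha_1\alpha_2(g_{11}+g_{22}-2g_{12})$ |
| Asymmetry $g_a$ | $\sqrt{\alpha_1\alpha_2}\,[\alpha_1(g_{11}-g_{12})-\alpha_2(g_{22}-g_{12})]$ |
| $\hat g$ | $\min(1,g)$ |

*Table I. Interaction parameters. Equal interactions correspond to $g_s=g_a=0$. The equal radius case of Ref. [2] corresponds to $g_a=0$.*

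Let $\eta>0$ be the ground state of a single condensate with coupling $g$, energy $E_\eta$, and chemical potential $\mu$. Set $K=H_0+g\eta^2-\mu$, so that $K\eta=0$. Completing the square, as in the splitting of Lassoued and Mironescu [10], gives the identity

$$
E-E_\eta=\sum_j\alpha_j\langle\psi_j,K\psi_j\rangle+\frac g2\|n-\eta^2\|^2+\frac{g_s}2\|S\|^2+g_a\int nS. \tag{5}
$$

Let $\Delta$ be the lowest eigenvalue of $K$ with $L_z=1$, let $\phi$ be its normalized eigenfunction, and put $\rho_0=\eta(0)^2$. Appendix A proves the following for all $g>0$, with constants independent of $g$:

$$
\pi\rho_0\le\Delta\le2\pi\rho_0,\qquad \|\eta\phi\|^2\ge c\Delta,\qquad \big\||\phi|^2-\eta^2\big\|^2\ge c\Delta, \tag{6}
$$

$$
K\ge\Delta|L_z|,\qquad K-\Delta L_z\ge c\,\hat g\,(K+\Delta)\quad\text{on }\{\eta,\phi\}^\perp, \tag{7}
$$

$$
\big\||\psi|^2\big\|\le C\Delta^{-1/2}\langle\psi,(K+\Delta)\psi\rangle. \tag{8}
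$$

## III. The Rotating Mixture

We consider three regimes.

- **(A) Nearly equal interactions.** The coupling $g>0$ is arbitrary, and $|g_s|+|g_a|\le c_A(g)$.
- **(B) Equal radii.** The coupling $g>0$ is arbitrary, $g_a=0$, and $|g_s|\le c_B\,\hat g$, with $c_B$ independent of $g$.
- **(C) Weak coupling.** Here $g_{jk}=\gamma G_{jk}$, with $2G_{12}>\max(G_{11},G_{22})$ and $0<\gamma\le c_C(G)$.

**Main result.** *For any fractions $\alpha_1,\alpha_2>0$ there are positive $c_A(g)$, $c_B$, and $c_C(G)$ such that, in each regime, every state satisfies*

$$
E-E_0\ \ge\ \omega_{\rm sd}|L|+\kappa\min(L^2,|L|) \tag{9}
$$

*for some $\kappa>0$ independent of the state. In regime (B), $\kappa\ge c\,\hat g\Delta$. Consequently*

$$
\Omega_c=\omega_{\rm sd}. \tag{10}
$$

Equation (10) follows from Eqs. (4) and (9). Equation (9) also shows that the transition is continuous. For $\Omega_c<\Omega<\Omega_c+\kappa$, any state with $E-\Omega L<E_0$ must have $0<L<(\Omega-\Omega_c)/\kappa$.

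### A. Equal Interactions

We begin with $g_s=g_a=0$. Equations (5) and (7) give $E-E_\eta\ge\Delta L$, which is the convexity argument of Ref. [5] combined with the level ordering in Eq. (7). To move away from equal interactions, we need to know how fast $E-\Delta L$ grows around its minimum.

After fixing the two global phases, any state can be written as

$$
\psi_j=a_j\eta+b_j\phi+\chi_j,\qquad \chi_j\perp\eta,\phi,\qquad a_j=\sqrt{1-|b_j|^2-\|\chi_j\|^2}. \tag{11}
$$

The out-of-phase and in-phase amplitudes are $t=\sqrt{\alpha_1\alpha_2}\,(b_1-b_2)$ and $b=\alpha_1b_1+\alpha_2b_2$. We use the coordinates $w=(t,y)$ with $y=(b,\chi_1,\chi_2)$, and the norm

$$
|w|^2=|t|^2+|y|^2,\qquad |y|^2=|b|^2+X^2,\qquad X^2=\frac1\epsilon\sum_j\alpha_j\langle\chi_j,(K-\Delta L_z)\chi_j\rangle,
$$

where $\epsilon=\hat g\Delta$. Note that $|t|\le1$. By Eqs. (7) and (8),

$$
\|\chi_j\|^2\le CX^2,\qquad \big\||\chi_j|^2\big\|\le C\sqrt\Delta\,X^2,\qquad \big|L-|t|^2\big|\le C|y|^2. \tag{12}
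$$

Since $g\ge\hat g$, Eq. (5) gives $E-E_\eta-\Delta L\ge\epsilon f_*$, where

$$
f_*=X^2+\frac{\|n-\eta^2\|^2}{2\Delta}.
$$

We now show that

$$
f_*\ge c\,(|t|^4+|y|^2). \tag{13}
$$

For $X\ge1$ this is immediate. For $X\le1$, put $p=\sum_j\alpha_j|b_j|^2=|t|^2+|b|^2$ and $\beta=\sum_j\alpha_ja_jb_j$. Then

$$
n-\eta^2=p\,(|\phi|^2-\eta^2)+2\eta\,{\rm Re}(\beta\phi)+\mathcal R,
$$

and Eqs. (8) and (12) give $\|\mathcal R\|\le C\sqrt\Delta\,X$. The first two terms are orthogonal because of their angular dependence. Equation (6) therefore yields $p^2+|\beta|^2\le Cf_*$. Finally, $|t|^2\le p$ and $|b-\beta|\le\sum_j\alpha_j(1-a_j^2)\le p+CX^2$. This proves Eq. (13).

At $y=0$ we have $n-\eta^2=O(|t|^2)$, so $f_*(t,0)=O(|t|^4)$. For the same reason $(E-E_\eta)/L\to\Delta$ as $t\to0$. Hence $\Omega_c=\omega_{\rm sd}=\Delta$ for equal interactions.

### B. Unequal Interactions

The growth in Eq. (13) survives a small change of the energy, provided the angular velocity is retuned to the new soft point. The precise statement is proved in Appendix B 1.

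**Persistence lemma.** *Let $f_0$ and $f$ be rotation-invariant functions of the state. Suppose that $|L-|t|^2|\le C_0|y|^2$, and that for a ball $B=\{|w|\le r_0\}$:*

*(i) $f_0\ge c_0(|t|^4+|y|^2)$ for all states, $f_0(t,0)=O(|t|^4)$, and $\|f_0\|_{C^5(B)}\le C_0$;*

*(ii) $\|f-f_0\|_{C^5(B)}\le\delta$, and $f\ge\frac12f_0-\delta$ for all states.*

*If $\delta$ is small enough in terms of $c_0,C_0,r_0$, then $f$ has a unique rotation-invariant stationary point $w_0$ near the origin. Let $\omega$ be the largest number for which the Hessian of $f-\omega L$ at $w_0$ is nonnegative on dipole perturbations. Then $\omega=O(\delta)$, and every state satisfies*

$$
f-f(w_0)\ge\omega L+c_1\min(L^2,|L|), \tag{14}
$$

*with equality only at $w_0$. The constant $c_1>0$ depends only on $c_0,C_0,r_0$.*

Suppose that $f$ is a positive multiple of $E-\Omega_*L$ plus a constant, with $\Omega_*>0$. Complex conjugation preserves $E$ and reverses $L$, so Eq. (14) shows that $w_0$ is the unique ground state. The definition of $\omega$ then coincides with Eq. (3), and Eq. (14) becomes Eq. (9). It remains to check the hypotheses in each regime.

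In regime (A), take $f=(E-E_\eta-\Delta L)/\epsilon$, and let $f_0$ be the same function at $g_s=g_a=0$. Condition (i) follows from $f_0\ge f_*$, with $C_0$ depending on $g$. For condition (ii), note that $|S|\le Cn$ and $\|n\|^2\le C\Delta(1+f_*)$. Hence

$$
|f-f_0|\le C\,\frac{|g_s|+|g_a|}{\hat g}\,(1+f_*). \tag{15}
$$

The difference $f-f_0$ is a quartic polynomial in the $\psi_j$. By Eqs. (8) and (12), its derivatives on a small fixed ball are bounded by $C(|g_s|+|g_a|)/\hat g$. This proves the main result in regime (A).

In regime (B) we need constants independent of $g$, but the derivatives of the density term grow with $g$. We therefore discard part of that positive term and take

$$
f_0=f_*,\qquad f=f_*+\frac{g_s}{2\epsilon}\|S\|^2,\qquad\text{so that}\quad E-E_\eta-\Delta L\ge\epsilon f.
$$

Equations (12), (13), and (15) give (i) and (ii) uniformly in $g$. Here $w_0=0$, since the origin is stationary.

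We must check that the discarded term does not shift the soft point. A dipole perturbation splits into an in-phase part $(u,u)$ and an out-of-phase part $(\sqrt{\alpha_2/\alpha_1}\,u,\,-\sqrt{\alpha_1/\alpha_2}\,u)$. For $g_a=0$ these parts decouple at second order, and each has an energy of the form

$$
Q_\sigma[u]=\langle u,Ku\rangle+2\sigma\|\eta\,{\rm Re}\,u\|^2. \tag{16}
$$

The out-of-phase part has $\sigma=g_s$. The in-phase part has $\sigma=g$ for $E$, and $\sigma=\hat g$ for $\epsilon f+\Delta L$. Since $g_s\le\hat g\le g$, the threshold is set by $Q_{g_s}$ in both cases. Thus $\Delta+\epsilon\omega=\omega_{\rm sd}$, and Eq. (14) gives Eq. (9) with $\kappa=c_1\hat g\Delta$.

### C. Weak Coupling

Now let $g_{jk}=\gamma G_{jk}$ with $\gamma\to0$, at first for arbitrary $G_{jk}\ge0$. In this subsection constants may depend on $G$. Write $H_0=1+N_++N_-$ and $L_z=N_+-N_-$, where $N_\pm=A_\pm^\dagger A_\pm$ count circular oscillator quanta. We use the coordinates (11) with $\eta$ and $\phi$ taken at $g=0$, and with

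$$
X^2=\sum_j\alpha_j\langle\chi_j,(N_++N_-/\gamma)\chi_j\rangle.
$$

Let $\gamma I(w)$ denote the interaction energy. At $\Omega=1-\gamma\nu$, with $\nu>0$ fixed, $(E-\Omega L)/\gamma$ equals a constant plus

$$
f=\sum_j\alpha_j\big\langle\psi_j,[\nu N_++(2/\gamma-\nu)N_-]\psi_j\big\rangle+I(w)-I(0). \tag{17}
$$

Define $f_0$ by replacing $I(w)$ with $I(\Pi w)$, where $\Pi$ projects each $\chi_j$ onto the lowest Landau level $N_-=0$. Appendix B 2 verifies condition (ii) with $\delta=O(\gamma^{1/4})$. The function $f_0$ is the sum of a quadratic form comparable to $|w-\Pi w|^2$ and of $h=\nu L+I-I(0)$ evaluated at $\Pi w$. It therefore suffices to study $h$ in the lowest Landau level.

There, $\int|\psi_j|^2|\psi_k|^2=\langle P_0\rangle/2\pi$ in the two-particle state $\psi_j\otimes\psi_k$, where $P_l$ projects onto relative angular momentum $M=l$. We bound $P_0$ in terms of $M$, an idea taken from the one-component theory [11]. For $j=k$ only even $M$ occur, so $P_0\ge1-M/2$. For $j\ne k$ we use $P_0\ge1-M+P_2$. Both bounds are equalities for $M\le2$.

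Put $Z_j=\langle\psi_j,A_+\psi_j\rangle$, $Z=\sum_j\alpha_jZ_j$, and $V_j=\|(A_+-Z_j)\psi_j\|^2$. Then

$$
\langle M\rangle=\tfrac12\big(V_j+V_k+|Z_j-Z_k|^2\big),\qquad L=\sum_j\alpha_jV_j+|Z|^2+\alpha_1\alpha_2|Z_1-Z_2|^2.
$$

Combining these relations gives

$$
h\ge\sum_{j=1,2}\alpha_j(\nu-\nu_j)V_j+\nu|Z|^2+\alpha_1\alpha_2\Big[(\nu-\nu_0)|Z_1-Z_2|^2+2\nu_0\langle P_2\rangle\Big], \tag{18}
$$

where $\langle P_2\rangle$ refers to $\psi_1\otimes\psi_2$, and

$$
\nu_0=\frac{G_{12}}{4\pi},\qquad \nu_j=\nu_0+\frac{\alpha_j(G_{jj}-2G_{12})}{8\pi}.
$$

Equation (18) is an equality when $\chi_1=\chi_2=0$. For such states,

$$
h=(\nu-\nu_0)|t|^2+\nu|b|^2+O(p^2). \tag{19}
$$

In regime (C) we have $\nu_0>\nu_1,\nu_2$, and we choose $\nu=\nu_0$. Appendix B 2 shows that Eq. (18) then implies $h\ge c(|t|^4+|y|^2)$. Together with Eq. (19), this is condition (i). The persistence lemma completes the proof of the main result.

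The same estimates determine $\Omega_c$ to first order for every $G$:

$$
\Omega_c=1-\frac{g_{12}}{4\pi}-\frac1{8\pi}\max\big\{0,\ \alpha_1(g_{11}-2g_{12}),\ \alpha_2(g_{22}-2g_{12})\big\}+o(\gamma). \tag{20}
$$

For the lower bound, take $\nu>\max(\nu_0,\nu_1,\nu_2)$, so that $f_0\ge c|w|^2$. By condition (ii), $f$ is strictly convex on a small ball and exceeds $f(0)$ outside it. Its minimizer is unique, hence radial, and so $\Omega_c\ge1-\gamma\nu$. For the upper bound, use $E_0=1+\gamma I(0)+o(\gamma)$ in Eq. (2). The state with $\psi_j=\phi$ and the other component in $\eta$ attains $\nu_j$, and states with $y=0$ and $t\to0$ attain $\nu_0$.

Equation (19) and condition (ii) also give $\omega_{\rm sd}=1-g_{12}/4\pi+o(\gamma)$. Hence $\Omega_c<\omega_{\rm sd}$ at weak coupling whenever $2g_{12}<\max(g_{11},g_{22})$, and the boundary of regime (C) is sharp.

### D. Thomas-Fermi Limit

We return to $g_a=0$. On dipole perturbations, the second term of $Q_{g_s}$ is bounded by $(2|g_s|/\pi)K$. Moreover $K-\Delta L_z\ge K/4$ on those orthogonal to $\phi$ (Appendix A 2). Perturbation theory is therefore uniform in $g$, and in regime (B)

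$$
\Omega_c=\Delta+g_s\|\eta\phi\|^2+O(g_s^2\Delta). \tag{21}
$$

As $g\to\infty$, the cloud has radius $R=(4g/\pi)^{1/4}$. Appendix A 4 shows that $R^2\Delta$ converges to a number $\lambda$, the lowest dipole eigenvalue for the parabolic density profile. Writing $\phi/\eta\propto re^{i\varphi}Y(x)$ with $x=r^2/R^2$, the limiting equation is

$$
2x(1-x)Y''+(4-6x)Y'+[\lambda(1-x)-1]Y=0,
$$

with $Y$ regular at $x=0$ and $x=1$. The Taylor coefficients of $Y$ satisfy

$$
2(k+1)(k+2)Y_{k+1}=[2k(k+2)+1-\lambda]Y_k+\lambda Y_{k-1}.
$$

Regularity at $x=1$ selects the rapidly decaying solution of this recurrence, which gives

$$
\lambda=1+\cfrac{4\lambda}{7-\lambda+\cfrac{12\lambda}{17-\lambda+\cfrac{24\lambda}{31-\lambda+\cdots}}}.
$$

A few levels, evaluated by hand, give $\lambda\approx2.774$ and the nodeless solution $Y\approx1-0.4435x+0.0750x^2-0.0068x^3$. As a check, the trial function $Y=1-x/3$ gives the upper bound $25/9\approx2.778$. Restoring units, Eq. (21) becomes

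$$
\Omega_c=\frac{\hbar}{mR^2}\big[\lambda+\lambda'g_s+O(g_s^2)+o(1)\big],\qquad \lambda'=\frac2\pi\,\frac{\int_0^1x(1-x)^2Y^2dx}{\int_0^1x(1-x)Y^2dx}\approx0.35. \tag{22}
$$

Beyond regime (B), Eq. (5) still gives information on the whole miscible range $g_s\ge0$. There $\Omega_c$ is an infimum of nondecreasing affine functions of $g_s$, so it is nondecreasing and concave at fixed $g$. For every $g$,

$$
\Delta\le\Omega_c\le\Delta\sqrt{1+2g_s/\pi},\qquad\text{and}\qquad \Omega_c\le\frac{\pi\rho_0}2\ln g_s+C\Delta\quad(g_s\ge1). \tag{23}
$$

The upper bounds are derived in Appendix B 3. There we also show that $\omega_{\rm sd}\ge c\,g_s^{1/3}\Delta$ for each $g_s\ge8$ once $g$ is large enough. Hence $\Omega_c<\omega_{\rm sd}$ for large fixed $g_s$ as $g\to\infty$. The window in regime (B) thus has the optimal order of magnitude on the miscible side.

### E. Metastability of the Shared Vortex

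For $g_a=0$, the state considered in Ref. [2] is $\psi_1=\psi_2=\psi_v$, where $\psi_v$ is the centered vortex of a single condensate. It has $L=1$, so it crosses the vortex-free state at the angular velocity

$$
\Omega_v=\langle\psi_v,K\psi_v\rangle+\frac g2\big\||\psi_v|^2-\eta^2\big\|^2\ \ge\Delta.
$$

This is the quantity estimated in Ref. [2]. The onset $\Omega_v/2$ was found there by displacing both vortices together.

Consider instead the out-of-phase perturbation with $u=\eta$, which moves them apart. Let $H_v=K+g(|\psi_v|^2-\eta^2)$. The second-order change of $E-\Omega L$ is

$$
\langle\eta,H_v\eta\rangle-\langle\psi_v,H_v\psi_v\rangle+\Omega+g_s\|\eta\psi_v\|^2=\Omega-\Omega_v-\frac g2\big\||\psi_v|^2-\eta^2\big\|^2+g_s\|\eta\psi_v\|^2.
$$

Since $\|\eta\psi_v\|^2\le\rho_0\le\Delta/\pi$, local stability requires

$$
\Omega>\Omega_v-\frac{|g_s|\Delta}{\pi}\ \ge\ \Big(1-\frac{|g_s|}\pi\Big)\Omega_v. \tag{24}
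$$

The vortex is therefore unstable at $\Omega_v/2$ whenever $|g_s|\le\pi/2$, for every $g$. In regime (B), Eq. (9) gives $\Omega_v\ge\Omega_c+c\,\hat g\Delta$. After decreasing $c_B$ if necessary, Eq. (24) shows that the shared vortex is locally unstable for all $\Omega\le\Omega_c$.

### F. Discussion

Equation (5) explains why the Landau bound is attained. In a strongly repulsive single condensate, a vortex has a small empty core, and the flow around it produces the logarithm in its energy. A mixture can instead carry angular momentum by moving its components against each other at almost fixed total density. The parameter controlling this motion is $g_s$. In the Thomas-Fermi limit $g_s=(\pi/4)(R/\xi_s)^2$, where $\xi_s=(2g_s\rho_0)^{-1/2}$ is the spin healing length.

This changes the picture of Ref. [2] near the miscibility boundary. By Eq. (4), the threshold cannot diverge. For equal radii it falls to $\Delta$ as the boundary is approached. At fixed $g_s$, the estimate $\Omega_v\simeq(\ln g)/R^2$ exceeds the true threshold by a factor that grows without bound as $g\to\infty$.

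Equation (10) also means that, in regimes (A) to (C), $\Omega_c$ can be measured without rotating the trap, by observing spin-dipole oscillations as in Ref. [9]. The $^{87}$Rb scattering lengths of Ref. [2] satisfy $2a_{12}>\max(a_{11},a_{22})$. That mixture therefore belongs to regime (C) at sufficiently weak coupling.

## IV. Conclusions

We have determined the critical angular velocity of a binary condensate exactly on an open set of couplings that reaches every interaction strength. Subsections III A and III B proved that it equals the spin-dipole frequency for nearly equal interactions. Subsection III C found the sharp range of this equality at weak coupling. Subsection III D gave its Thomas-Fermi value, and Subsection III E showed that the shared vortex is not yet metastable at the threshold in regime (B).

Several questions remain. We have not computed $c_A$, $c_B$, or $c_C$, so we cannot certify Eq. (10) for a specific experiment with unequal interactions. Uniformity in $g$ is proved only for $g_a=0$. We have not proved a lower bound matching the logarithm in Eq. (23), nor located the zeros of the minimizers above threshold. All results concern two-dimensional mean-field theory.

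We close by comparing with the nearest related work. The logarithmic results of Refs. [3, 4] describe $g_s$ proportional to $g$ and complement ours. Reference [6] found variationally that, for equal interactions, the size of the spin texture diverges at threshold. Reference [8] obtained continuous phase boundaries from a second-order expansion at weak coupling. Both agree with the continuous onset proved here, and Eq. (9) adds the global statement that no other state intervenes first. The splitting of a shared vortex is known from Ginzburg-Landau systems [12] and from numerical Bogoliubov spectra [13]. Equation (24) gives an explicit bound for it in a rotating trap.

## Appendix A: Spectral Estimates in Section II

We use the following known facts [14]. The function $\eta$ is smooth, radial, nonincreasing, and exponentially decaying. With $\rho=\eta^2$, the scaled density $R^2\rho(Rr)$ converges in $L^2$ to $\frac2\pi(1-r^2)_+$ as $g\to\infty$. For $\psi=\eta v$ one has $\langle\psi,K\psi\rangle=\frac12\int\rho|\nabla v|^2$.

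### 1. Density Profile

Let $s=r^2$ and $q=-d\ln\rho/ds\ge0$, with dots denoting $d/ds$. The Gross-Pitaevskii equation reads

$$
q+s\dot q+\tfrac12s(1-q^2)+g\rho=\mu. \tag{A1}
$$

Differentiation gives $\dot W=s\rho D$, where

$$
W=s^2\rho\,\dot q,\qquad D=\tfrac12(q^2-1)+gq\rho,\qquad \dot D=(q+g\rho)\dot q-gq^2\rho.
$$

We claim that $\dot q\ge0$. Suppose $W(s_1)<0$, and let $s_0$ be the last zero of $W$ before $s_1$. Then $D(s_0)\le0$, since otherwise $W$ would rise after $s_0$. As long as $W<0$ we have $\dot D\le0$, so $W$ cannot increase. Thus $\dot q\le W(s_1)/(s^2\rho)$ for all $s\ge s_1$. This drives $q$ negative, a contradiction. Also $q\le1$, since otherwise Eq. (A1) would make $q$ blow up at finite $s$.

Let $\langle r^2\rangle=\int r^2\rho$. The trial function $v=re^{i\varphi}$ gives $\Delta\le1/\langle r^2\rangle$. Since $\rho\le\rho_0$ implies $\langle r^2\rangle\ge1/(2\pi\rho_0)$, we obtain $\Delta\le2\pi\rho_0$.

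For the lower bound we use the auxiliary function $\zeta(r)=\int_r^\infty\rho\,r'dr'$, as in Refs. [3, 4]. Monotonicity of $q$ gives $\rho(s+s')\le\rho(s)\rho(s')/\rho_0$, and hence $\zeta\le\rho/(2\pi\rho_0)$. For real $v(r)$ vanishing at the origin,

$$
\int\rho v^2\,r\,dr=2\int\zeta vv'\,dr\le\frac1{2\pi\rho_0}\int\rho\Big(v'^2+\frac{v^2}{r^2}\Big)r\,dr.
$$

Therefore $\Delta\ge\pi\rho_0$.

We also need a bound on $q_0=q(0)$. At the origin, $\mu=q_0+g\rho_0$ and $D(0)=2\dot q(0)\ge0$, so $2\mu q_0\ge1$. By the virial theorem, the kinetic and interaction energies sum to $\frac12\langle r^2\rangle$, so $\mu\le\frac32\langle r^2\rangle$. It follows that

$$
q\ge q_0\ge\frac1{3\langle r^2\rangle}\ge\frac\Delta3. \tag{A2}
$$

### 2. Ordering of Levels

For real $l\ge1$, let $e_l$ be the lowest eigenvalue of the radial problem with angular momentum $l$, and let $\eta v$, with $v>0$, be its eigenfunction. Thus $e_1=\Delta$. The eigenvalue equation has the two forms

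$$
(r\rho v')'=r\rho\Big(\frac{l^2}{r^2}-2e_l\Big)v,\qquad \big[r^{2l+1}\rho\,(v/r^l)'\big]'=2r^{l+1}\rho\,(lq-e_l)\,v.
$$

Both differentiated quantities vanish at $r=0$ and at infinity. The first right side changes sign once, from positive to negative. The second changes from negative to positive, because $q$ is nondecreasing and, by Eq. (A1), not constant. Hence

$$
0\le v'\le lv/r, \tag{A3}
$$

and the upper inequality is not an identity. With $\int\rho v^2=1$, the Hellmann-Feynman theorem gives

$$
l\,\frac{de_l}{dl}-e_l=\frac12\int\rho\Big(\frac{l^2v^2}{r^2}-v'^2\Big)>0.
$$

So $e_l/l$ is strictly increasing, which proves $K\ge\Delta|L_z|$.

Next let $\eta v$ be an excited radial eigenfunction of $K$ with eigenvalue $k$. Differentiating its equation shows that $\eta v'e^{i\varphi}$ is an eigenfunction of $K+(rq)'$ with the same eigenvalue. Since $(rq)'\ge q_0$, Eq. (A2) gives $k\ge4\Delta/3$. The centrifugal term is positive, so by the min-max principle this bound also holds for the second level with $l=1$.

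Every eigenfunction other than $\eta$ and $\phi$, with eigenvalue $k$ and angular momentum $l$, therefore satisfies

$$
k\ge\Delta,\qquad k-\Delta l\ge\min\Big(\frac14,\ 1-\frac{2e_1}{e_2}\Big)k. \tag{A4}
$$

### 3. Quartic Estimate

Put $r_*^2=1/(2\pi\rho_0)$. At least half of the mass lies outside $r_*$, and that mass is at most $\pi\rho_0/q(r_*^2)$. Hence $rq\le1/r_*$ for $r\le r_*$. For $r>r_*$ we integrate the divergence of $\rho|v|^2\,\mathbf r/\max(r,r_*)$ over the plane. Together these give, for $\psi=\eta v$,

$$
\int rq\,|\psi|^2\le\frac2{r_*}\|\psi\|^2+\int\rho|v||\nabla v|\le C\Delta^{-1/2}\langle\psi,(K+\Delta)\psi\rangle. \tag{A5}
$$

Now $\big|\nabla|\psi|^2\big|\le2\rho|v||\nabla v|+2rq|\psi|^2$. Equation (8) follows from the Sobolev inequality $\|F\|\le C\int|\nabla F|$ with $F=|\psi|^2$.

### 4. Uniformity in the Coupling

To finish Eqs. (6) and (7), we need lower bounds on

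$$
\frac{1-2e_1/e_2}{\hat g},\qquad \frac{\|\eta\phi\|^2}\Delta,\qquad \frac{\big\||\phi|^2-\eta^2\big\|^2}\Delta.
$$

These are positive continuous functions of $g$, so it suffices to find positive limits at both ends.

As $g\to0$, perturbation theory gives $e_l=l-\frac g{2\pi}(1-2^{-l})+O(g^2)$. Thus $e_2-2e_1=g/8\pi+O(g^2)$. The other two ratios tend to their oscillator values.

As $g\to\infty$, measure lengths in units of $R$. Monotonicity of $\rho$ and concavity of $\ln\rho$ in $s$ upgrade the $L^2$ convergence to pointwise convergence, including at the origin. They also give $R^2q\to1/(1-r^2)$ for $0<r<1$. By Eq. (A2), the scaled densities are bounded by $Ce^{-cr^2}$.

Equation (A3) and the normalization bound the eigenfunctions $v$, for $l=1,2$, by $C(1+r)^l$, and make them uniformly Lipschitz on compact sets away from the origin. They therefore converge along subsequences, and dominated convergence preserves their normalization. Lower semicontinuity shows that $\liminf R^2e_l$ is at least the lowest eigenvalue for the weight $(1-r^2)_+$. The limiting eigenfunction is regular at $r=1$, and a bounded extension of it, used as a trial function, gives the reverse inequality.

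Thus the eigenvalues, the eigenfunctions, and the three ratios converge. The last two limits are positive because the limiting $v$ is nonconstant. The first is positive because the argument of Appendix A 2 applies unchanged to the limiting weight.

## Appendix B: Details of the Rotating Mixture in Section III

### 1. Persistence Lemma

We use a Lyapunov-Schmidt reduction. Constants here depend only on $c_0,C_0,r_0$.

By (i), the Hessian of $f_0$ at the origin is nonnegative and vanishes on the $t$ plane. It therefore has no $t$-$y$ cross terms, and it is at least $2c_0$ in $y$. The implicit function theorem gives a unique small solution $y_0=O(\delta)$ of $\partial_yf(0,y)=0$. By uniqueness, $w_0=(0,y_0)$ is rotation invariant. This implies $\partial_tf(w_0)=0$ and $L(w)=L(w-w_0)$.

The Hessian of $f$ at $w_0$ differs from that of $f_0$ at the origin by $O(\delta)$. Since $L=|t|^2+O(|y|^2)$, the Hessian of $f-\omega L$ is positive at $\omega=-C\delta$, and it is negative on the $t$ plane for $\omega\ge C\delta$. The threshold $\omega$ is therefore $O(\delta)$. Set $\tilde f=f-\omega L$ at this threshold.

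There are fixed $r_1,r_2>0$ such that, for $|t|\le r_2$, the function $\tilde f(t,\cdot)$ has Hessian at least $c_0$ on $|y|\le r_1$ and an interior minimizer $y(t)$. With $\Phi(t)=\tilde f(t,y(t))$,

$$
\tilde f(t,y)\ge\Phi(t)+\tfrac12c_0|y-y(t)|^2.
$$

The map $y(t)$ is bounded in $C^4$. Since $\nabla\Phi=\partial_t\tilde f(t,y(t))$, the function $\Phi$ is bounded in $C^5$. It depends only on $|t|$, so we restrict it to real $t$, where it is even.

The number $\Phi''(0)$ is the Hessian of $\tilde f$ evaluated on $(1,y'(0))$. This vector is a dipole perturbation, because $y(t)$ commutes with rotations. Hence $\Phi''(0)\ge0$.

The reduced function $\Phi_0$ of $f_0$ satisfies $c_0t^4\le\Phi_0\le Ct^4$, so $\Phi_0''''(0)\ge24c_0$. The fourth derivative of a reduced function at zero is a polynomial in the derivatives of order at most four and in the inverse $y$-Hessian. Thus $\Phi''''(0)=\Phi_0''''(0)+O(\delta)$. After decreasing $r_2$ and then $\delta$, we have $\Phi''''\ge12c_0$ for $|t|\le r_2$, and Taylor's theorem gives

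$$
\Phi(t)\ge\Phi(0)+\tfrac12c_0t^4.
$$

Therefore $\tilde f-\tilde f(w_0)\ge c|w-w_0|^4$ in the region $|t|\le r_2$, $|y|\le r_1$.

Outside this region, $f_0\ge c(1+|w|^2)$ because $|t|\le1$. Condition (ii) gives $\tilde f\ge\frac12f_0-C\delta(1+|w|^2)$, while $\tilde f(w_0)\le\delta$. For small $\delta$ we obtain $\tilde f-\tilde f(w_0)\ge c|w-w_0|^2$. Since $|L|\le C|w-w_0|^2$, the two bounds prove Eq. (14).

### 2. Weak Coupling Estimates

We first check condition (ii). The part of $\chi_j$ outside the lowest Landau level has $L^2$ norm at most $C\sqrt\gamma\,|w|$ and $H^1$ norm at most $C|w|$. By interpolation, its $L^4$ norm is at most $C\gamma^{1/4}|w|$. Hence $I(w)-I(\Pi w)$ is $O(\gamma^{1/4})$ on bounded sets of states, and also in $C^5$ on a small ball.

Since $I(w)\ge0$ and $I(\Pi w)\le I(0)$, we have $f\ge f_0-I(0)$. This gives $f\ge f_0/2$ wherever $f_0\ge2I(0)$. The remaining states form a bounded set, so (ii) holds.

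We next check condition (i) in regime (C), at $\nu=\nu_0$. In the lowest Landau level $|w|^2=L$, so $h\ge\nu_0|w|^2-I(0)$. This proves the required bound when $h\ge1$. When $h\le1$, the $Z_j$ are bounded, and Eq. (18) gives

$$
V_1+V_2+|Z|^2+\langle P_2\rangle\le Ch.
$$

Now $V_j$ is the expectation of a displaced number operator, whose gap is one and whose ground state is the coherent state $|Z_j\rangle$. With the phase convention $a_j\ge0$, it follows that $\psi_j=|Z_j\rangle+O(\sqrt{V_j})$ in the norm defined by $1+N_+$.

For a product of coherent states, $M$ has a Poisson distribution with mean $d=|Z_1-Z_2|^2/2$, so $\langle P_2\rangle=e^{-d}d^2/2$. The triangle inequality for $\|P_2\,\psi_1\otimes\psi_2\|$ gives $|Z_1-Z_2|^4\le Ch$, and hence $|Z_j|^4\le Ch$. Expanding the coherent states gives

$$
b_j=Z_j+O(\sqrt h),\qquad X=O(\sqrt h).
$$

Therefore $|t|^4+|b|^2+X^2\le Ch$, as required.

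### 3. Larger Spin Coupling

For the first upper bound in Eq. (23), take $u=|\phi|(\cos\varphi+iz\sin\varphi)$ in Eq. (16), with $z>0$. Then $L=z$ and $Q_{g_s}=\frac12(\Delta+2g_s\|\eta\phi\|^2+z^2\Delta)$. Minimizing over $z$ and using $\|\eta\phi\|^2\le\Delta/\pi$ gives the bound. It also implies the second bound for $1\le g_s\le2/\alpha_1$.

For $g_s>2/\alpha_1$, use a vortex with a filled core:

$$
\sqrt{\alpha_1}\,\psi_1=\eta\cos\theta,\qquad \sqrt{\alpha_2}\,\psi_2=\eta\sin\theta\,e^{i\varphi},\qquad \theta=\theta_\infty\min(1,r/r_c),
$$

with $r_c^2=1/(\pi\rho_0g_s)$. The core holds a mass of at most $1/g_s$. The normalizations can therefore be met with $\alpha_2\le\sin^2\theta_\infty\le\alpha_2/(1-1/g_s)$.

This state has $n=\eta^2$, $L=\alpha_2$, and $g_s\|S\|^2\le C\rho_0$. Splitting the integral at $r^2=1/(\pi\rho_0)$ gives $\int_{r>r_c}\rho/r^2\le\pi\rho_0(1+\ln g_s)$. Equation (5) then yields $E-E_0\le\frac\pi2\alpha_2\rho_0\ln g_s+C\rho_0$, which proves the second bound.

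Finally, fix $g_s\ge8$, put $\tau=g_s^{-1/3}$, and let $g$ be large. By Appendix A 4, $\rho\ge c\tau\Delta$ inside the radius $R\sqrt{1-\tau}$, and $rq\ge c\sqrt\Delta/\tau$ outside it. For a dipole perturbation $u$, Eqs. (16) and (A5) give

$$
\|{\rm Re}\,u\|^2_{\rm in}\le\frac{CQ_{g_s}}{g_s\tau\Delta},\qquad \|u\|^2_{\rm out}\le\frac{C\tau Q_{g_s}}\Delta,\qquad \|u\|^2\le\frac{Q_{g_s}}\Delta.
$$

Since $L=2\int{\rm Re}\,u\;\partial_\varphi{\rm Im}\,u$, the Cauchy-Schwarz inequality gives $|L|\le C[(g_s\tau)^{-1/2}+\tau]\,Q_{g_s}/\Delta$. Hence $\omega_{\rm sd}\ge c\,g_s^{1/3}\Delta$.
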